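\documentclass[aps,prd,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Exact temperature upper bound of a heat-conducting ideal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest temperature of a heat-conducting ideal gas in Carter's variational thermodynamics.
We require i) convexity of the energy density and ii) subluminal propagation in every direction, both at finite heat flux.
For the gas introduced by Kim, the consequences are the following.
i) At a given thermal momentum, the allowed temperatures form an interval whose end point we find exactly.
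ii) The end point is lower than Kim's bound by a factor of at least $\sqrt2$ and, unlike that bound, stays bounded as the particle mass grows.
iii) The heat flux obeys the sharp inequality $q<(\sqrt{1+c_v}-1)\,n\Theta$, where $c_v$, $n$, and $\Theta$ are the specific heat, the number density, and the temperature.
iv) A temperature bound exists for any matter with $c_v=o(\Theta^2)$ whose energy density at given $n$ and $\Theta$ does not increase with heat.
Examples show that neither hypothesis in iv) can be dropped, which answers Kim's question of whether the bound is universal.
\end{abstract}

\maketitle

A highest temperature usually has a microscopic origin.
The Hagedorn temperature~\cite{Hagedorn}, for example, reflects the exponential growth of the hadron spectrum.
Kim~\cite{Kim} found a bound of another kind, which arises from the macroscopic theory of relativistic heat conduction, and suggested that it may hold for all matter.
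In this letter, we replace his bound by a necessary and sufficient one, valid at any heat flux, and we examine how far it extends beyond the ideal gas.

We use units in which the speed of light and the Boltzmann constant are one.
The gas of Ref.~\cite{Kim} has the pressure and the energy density
\be{gas}
\Psi=n\Theta,\qquad \rho=nm+c_vn\Theta ,
\ee
even when heat flows.
Here $n$, $\Theta$, and $m\geq0$ denote the number density, the temperature, and the particle mass, and we take the constant specific heat to satisfy $c_v>1$.
Let $\vartheta\geq0$ be the thermal momentum, the variable conjugate to $\varsigma\equiv q/\Theta$, where $q$ is the heat flux.
Kim showed that the specific entropy and the heat flux then take the form
\be{F}
\sigma=\sigma^*(n,\Theta)-F(\vartheta),\qquad q=n\Theta^2F'(\vartheta),
\ee
where the asterisk marks an equilibrium quantity and $F$, which is $c_v\Phi$ in his notation, is a free function with $F(0)=F'(0)=0$.
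He then imposed the inequality $(\rho+\Psi)\vartheta/(\Theta q)>1$, which reads
\be{Kim}
\Theta^2\,\frac{F'}{\vartheta}<\frac m\Theta+c_v+1 .
\ee
His bound $\Theta_{\rm max}(\vartheta)$ is the temperature at which the two sides are equal.

Inequality~\eqref{Kim} is only a necessary condition.
The bound it gives grows without limit with $m$, and it diverges at a stationary inflection point of $F$.
Its status at $q\neq0$ also needs attention.
It was obtained there by requiring a Landau-Lifshitz frame to exist for all $q$, with $\vartheta/q$ and the equilibrium quantities held fixed~\cite{KimSteady}.
For one given state, however, that frame exists whenever $\rho+\Psi+\varsigma\vartheta>2q$, which is true at any temperature if $q$ is small.
We therefore do not use this argument, and recover Eq.~\eqref{Kim} from stability instead.

Stability and causality are well understood at $q=0$, both for the Israel-Stewart theory~\cite{IS,HL83} and for Carter's theory~\cite{OH,Gav22}.
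Their common thermodynamic origin was explained in Ref.~\cite{GAH}.
At finite heat flux, the Israel-Stewart equations were studied in one dimension in Refs.~\cite{HL88,Roy} and in three dimensions in Refs.~\cite{Cordeiro,Most}.
In the Eckart frame they lead to a quintic characteristic polynomial~\cite{Cordeiro}, and they differ from Carter's equations beyond the linear order in $q$.
For Carter's theory, waves in counterflowing fluids were analyzed in Refs.~\cite{Samuelsson,Haber}, and equations of state at large flux were constructed in Ref.~\cite{GavLarge}.
Kinetic realizability limits the heat flux in a different way~\cite{Boccelli}.
Our use of convexity at finite counterflow follows the nonrelativistic two-fluid theory~\cite{Gavrilyuk,Andreev}.
To our knowledge, the allowed states of the gas~\eqref{gas} have not been determined before.

\vspace{.2cm}

We first recall the variational formulation~\cite{Carter,LMA} for an arbitrary equation of state.
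A state consists of the particle four-velocity $u^a$, the scalars $n,\Theta>0$, and a vector $\vartheta^a$ orthogonal to $u^a$.
The first law, $d\rho=\chi dn+\Theta ds+\varsigma d\vartheta$ with $s=n\sigma$ and $\rho+\Psi=n\chi+s\Theta$, is encoded in the free energy per particle, $f=\rho/n-\Theta\sigma$:
\be{df}
df=\frac{\Psi}{n^2}\,dn-\sigma\,d\Theta+\frac{\varsigma}{n}\,d\vartheta .
\ee
We assume that $f$ and $\sigma$ are twice continuously differentiable in $n$, $\Theta$, and the components of $\vartheta^a$.
The gas above has $f=f^*(n,\Theta)+\Theta F(\vartheta)$.
With $\varsigma^a=q^a/\Theta$ parallel to $\vartheta^a$, the fluxes and the thermal covector are
\begin{gather}
n^a=nu^a,\qquad s^a=su^a+\varsigma^a,\qquad \Theta_a=\Theta u_a+\vartheta_a, \nonumber\\
T^{ab}=\Psi g^{ab}+(\rho+\Psi)u^au^b+u^aq^b+q^au^b+\varsigma^a\vartheta^b .\label{fluxes}
\end{gather}
Equivalently, $T^a{}_b=\Psi\delta^a_b+n^a\chi_b+s^a\Theta_b$, where $u^a\chi_a=-\chi$ and $d\Psi=-n^ad\chi_a-s^ad\Theta_a$.
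The equations of motion are
\be{eom}
\nabla_an^a=0,\qquad \nabla_aT^{ab}=0,\qquad V^a(\nabla_a\Theta_b-\nabla_b\Theta_a)=R_b ,
\ee
where the resistive force $R_b$ contains no derivatives and is orthogonal to $V^b$.
Carter's heat equation has $V^a=s^a$, and \"Ottinger's has $V^a=u^a$~\cite{Ottinger,GavLarge}.
We assume only that $V^a$ is timelike, and our results depend on neither $V^a$ nor $R_b$.

We impose two requirements on a state, in a local inertial frame in which its particles are at rest.
The first is thermodynamic.
We call the state {\it stable} if the Hessian of $T^{00}$ with respect to $(n^0,s^0,T^{0i},\Theta_i)$ is positive definite.
At $q=0$ this is the usual criterion in the rest frame.
The second is dynamical.
We call the state {\it causal} if the characteristic speeds of Eq.~\eqref{eom} are real and no timelike or null covector is characteristic.
A state that meets both requirements is {\it admissible}.

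\vspace{.2cm}

Let us express these requirements as quadratic forms.
Boldface denotes spatial vectors, and $\bm e$ is the unit vector along $\bm\vartheta$, chosen arbitrarily if $\vartheta=0$.
Treating $(n,\Theta,\bm\vartheta)$ as independent variables, we define
\begin{gather}
H=\frac{\rho+\Psi}{n\Theta},\qquad \bm w=\frac{\bm\vartheta}{\Theta},\qquad \bm j=\frac{\bm q}{n\Theta},\qquad
\kappa=\frac1\Theta\frac{\partial\Psi}{\partial n},\qquad \ell=\frac1n\frac{\partial\Psi}{\partial\Theta},\qquad c_v=\Theta\frac{\partial\sigma}{\partial\Theta},\nonumber\\
\bm j_1=\frac{\partial\bm\varsigma}{\partial n},\qquad \bm j_2=\frac\Theta n\frac{\partial\bm\varsigma}{\partial\Theta},\qquad
G=\frac\Theta n\frac{\partial\bm\varsigma}{\partial\bm\vartheta}=\beta\,\bm 1+(\alpha-\beta)\,\bm e\otimes\bm e .\label{coeff}
\end{gather}
The vectors all lie along $\bm e$, and $w,j,j_1,j_2$ denote their components.
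Isotropy gives $\bm j=\beta\bm w$, so that $\beta=q/(n\vartheta)$.
Such ratios are understood as limits at $\vartheta=0$.

A perturbation is described by the velocity $\bm v=\delta\bm u$ and by $\nu=\delta n/n$, $\tau=\delta\Theta/\Theta$, and $\bm y=\delta\bm\vartheta/\Theta$.
The Maxwell relations of Eq.~\eqref{df} give
\be{resp}
\frac{\delta\Psi}{n\Theta}=\kappa\nu+\ell\tau+(\bm j_1-\bm j)\cdot\bm y,\qquad
\delta\sigma=c_v\tau-\ell\nu-\bm j_2\cdot\bm y,\qquad
\frac{\delta\bm\varsigma}{n}=\nu\bm j_1+\tau\bm j_2+G\bm y .
\ee
Orthogonality to $u^a$ implies $\delta\vartheta^0=\bm\vartheta\cdot\bm v$ and $\delta\varsigma^0=\bm\varsigma\cdot\bm v$.
Hence
\begin{gather}
\delta\Theta^0=\Theta B,\qquad \delta\Theta_i=\Theta(y_i+v_i),\qquad \delta s^0=\delta s+\bm\varsigma\cdot\bm v,\qquad B\equiv\tau+\bm w\cdot\bm v,\nonumber\\
\delta T^{0i}=(\rho+\Psi)v^i+\delta q^i+(\bm\varsigma\cdot\bm v)\vartheta^i,\qquad
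\delta T^{ij}=\delta\Psi\,\delta^{ij}+v^iq^j+q^iv^j+\delta(\vartheta^i\varsigma^j).\label{var}
\end{gather}

Contracting $dT^0{}_b$ with $u^b$ yields the first law in the fixed frame,
$$
u^0dT^{00}=\chi\,dn^0+\Theta\,ds^0+u^idT^{0i}+(u^0s^i-s^0u^i)\,d\Theta_i .
$$
The Hessian of $T^{00}$ is therefore $\delta\chi\,\delta n+\delta\Theta\,\delta s^0+v^i\delta T^{0i}+\delta\varsigma^i\delta\Theta_i$.
We insert Eqs.~\eqref{resp} and \eqref{var} and use $\delta\chi\,\delta n+\delta\Theta\,\delta s=\nu(\delta\Psi+\bm\varsigma\cdot\delta\bm\vartheta)+n\,\delta\Theta\,\delta\sigma$.
The Hessian then splits as $n\Theta\,[\cK(\bm v,\tau)+\cU(\nu,\bm y+\bm v)]$, where
\begin{align}
\cK(\bm v,\tau)&=H\bm v^2-\bm v\cdot G\bm v+(\bm w\cdot\bm v)(\bm j\cdot\bm v)+2\tau(\bm j+\bm j_2)\cdot\bm v+c_v\tau^2,\nonumber\\
\cU(\nu,\bm z)&=\kappa\nu^2+2\nu\,\bm j_1\cdot\bm z+\bm z\cdot G\bm z .\label{KU}
\end{align}
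The arguments of the two forms are independent, so stability means $\cK>0$ and $\cU>0$.
Here and below, such an inequality means positive definiteness.
Taking $\bm v$ and $\bm z$ orthogonal to $\bm e$ gives $H>\beta>0$.
This is precisely Kim's inequality, which is thus one part of stability at any $q$.

For causality, consider a wave that depends on $\bm k\cdot\bm x-t$, so that its speed is $1/|\bm k|$ and its normal is $\xi_a=(-1,\bm k)$.
If $V^a\xi_a\neq0$, as is the case for $|\bm k|\leq1$, the principal part of the heat equation states that $\delta\Theta_a$ is proportional to $\xi_a$.
Together with the conservation of particles, this gives
\be{constraints}
\bm y=B\bm k-\bm v,\qquad \nu=\bm k\cdot\bm v ,
\ee
and leaves $(\bm v,\tau)$ as the free amplitudes.
Because of the identity
$$
u^b\nabla_aT^a{}_b=-\chi\nabla_an^a-\Theta\nabla_as^a+s^au^b(\nabla_a\Theta_b-\nabla_b\Theta_a),
$$
we may replace the energy equation by $\xi_a\delta s^a=0$.
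This equation and the momentum equation, $\delta T^{0i}=k_j\delta T^{ij}$, become
\begin{align}
\mathcal S&\equiv\delta\sigma+\bm j\cdot\bm v-\bm k\cdot\frac{\delta\bm\varsigma}{n}=0,\nonumber\\
\bm{\mathcal M}&\equiv H\bm v+(\tau-\nu)\bm j+\frac{\delta\bm\varsigma}{n}-\bm w\,\delta\sigma-\bm k\left[\frac{\delta\Psi}{n\Theta}+\bm j\cdot(\bm y+\bm v)\right]=0 .\label{SM}
\end{align}
In the second line, we have subtracted $\bm w\mathcal S$ and used the fact that $\bm y+\bm v$ is parallel to $\bm k$.

Let primes denote a second set of amplitudes obeying Eq.~\eqref{constraints}.
Equation~\eqref{resp} gives
\begin{align*}
\bm v'\cdot\bm{\mathcal M}+B'\mathcal S={}&H\bm v'\cdot\bm v+(\bm w\cdot\bm v')(\bm j\cdot\bm v)+(\tau-\nu)\bm j\cdot\bm v'+(\tau'-\nu')\bm j\cdot\bm v\\
&-\nu'(\kappa\nu+\ell\tau+\bm j_1\cdot\bm y)+\tau'(c_v\tau-\ell\nu-\bm j_2\cdot\bm y)-\bm y'\cdot(\nu\bm j_1+\tau\bm j_2+G\bm y),
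\end{align*}
which is symmetric in the two sets.
Consequently, $\xi_a$ is characteristic exactly when the quadratic form
\be{L}
\cL_{\bm k}(\bm v,\tau)=H\bm v^2+(\bm w\cdot\bm v)(\bm j\cdot\bm v)+2(\tau-\nu)\bm j\cdot\bm v-\kappa\nu^2-2\ell\nu\tau+c_v\tau^2-2(\nu\bm j_1+\tau\bm j_2)\cdot\bm y-\bm y\cdot G\bm y
\ee
is degenerate.
Sorting it by powers of $\bm k$, we find
\be{split}
\cL_{\bm k}=\cK(\bm v,\tau)+(\text{terms linear in }\bm k)-\cU(\bm k\cdot\bm v,B\bm k).
\ee

Equation~\eqref{split} has three consequences.
First, a stable state has real characteristic speeds.
Indeed, put $\bm k=\hat{\bm k}/\lambda$ with $\hat{\bm k}$ a real unit vector.
The roots $\lambda=0$ and $V^a\xi_a=0$ are real.
For any other root, evaluating the Hermitian extension of each term of Eq.~\eqref{split} on a null vector gives $a_2\lambda^2+a_1\lambda-a_0=0$ with real $a_i$, $a_2>0$, and $a_0\geq0$.
Second, in an admissible state $\cL_{\bm k}$ is positive at $\bm k=0$ and nondegenerate for $|\bm k|\leq1$, so it is positive on the whole ball.
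Third, if $\cU>0$, then $\cL_{\bm k}$ is concave in $\bm k$, and positivity on the unit sphere implies positivity on the ball, including $\cK>0$ at its center.
Therefore,
\be{criterion}
\text{a state is admissible}\quad\Longleftrightarrow\quad \cU>0\ \text{ and }\ \cL_{\bm k}>0\ \text{ for all }|\bm k|=1 .
\ee
Note that $\cL_{\bm k}>0$ is inherited along any continuous family of causal states.
Thus it also holds, with no further assumption of stability, in every state connected to an admissible one by such a family.

On the unit sphere, we write $\bm v=\nu\bm k+\bm p$ with $\bm p\cdot\bm k=0$, and set $\mu=\bm k\cdot\bm e$ and $r=1-\mu w$.
Then $\bm y^2=(\tau-\nu+\bm w\cdot\bm v)^2+\bm p^2$.
Since $\bm j=\beta\bm w$, the second and third terms of Eq.~\eqref{L} cancel against part of $\beta\bm y^2$, leaving
\begin{gather}
\cL_{\bm k}=(H-\beta)\bm p^2+(H-\kappa)\nu^2-2\ell\nu\tau+c_v\tau^2-\beta(\tau-\nu)^2-2(j_1\nu+j_2\tau)y_e-(\alpha-\beta)y_e^2,\nonumber\\
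y_e\equiv\bm e\cdot\bm y=\mu\tau-r(\mu\nu+\bm e\cdot\bm p).\label{cone}
\end{gather}

A general inequality follows at once.
For $\mu=0$ and $\bm p=0$ we have $y_e=0$, and the last two terms drop out however large the heat flux is.
We introduce the Gr\"uneisen parameter $\Gamma=\ell/c_v$ and the squared sound speed $c_s^2=(\kappa+\ell^2/c_v)/H$, both at fixed $\vartheta$.
The positivity of $\cL_{\bm k}$ requires
$$
c_v(\tau-\Gamma\nu)^2+H(1-c_s^2)\nu^2>\beta\left[(\tau-\Gamma\nu)-(1-\Gamma)\nu\right]^2
$$
for all nonzero $(\nu,\tau)$.
Hence, {\it for any equation of state and any heat flux, an admissible state has $c_s<1$ and}
\be{general}
\frac{n\vartheta}{q}>\frac1{c_v}+\frac{(1-\Gamma)^2}{H(1-c_s^2)} .
\ee
At $q=0$, this reduces to the known equilibrium condition~\cite{HL83,OH,Gav22}.
It is always stronger than Kim's inequality $n\vartheta/q>1/H$, because $\kappa>0$ implies $1/c_v>\Gamma^2/(Hc_s^2)$, while $\Gamma^2/c_s^2+(1-\Gamma)^2/(1-c_s^2)\geq1$.

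\vspace{.2cm}

We now return to the ideal gas, for which
\be{gascoeff}
\kappa=\ell=1,\qquad j_1=j_2=j=\Theta F',\qquad \alpha=\Theta^2F'',\qquad \beta=\Theta^2\frac{F'}{\vartheta},\qquad H=\frac m\Theta+c_v+1 .
\ee
The condition $\cU>0$ means $\beta>0$ and $\alpha>j^2$, that is,
\be{Fcond}
F'/\vartheta>0,\qquad F''>F'^2 .
\ee
It does not involve the temperature, and we assume it from now on.

To see how the other condition depends on $\Theta$, we write Eq.~\eqref{L} as $\cL_{\bm k}=(m/\Theta)\bm v^2+\cN_{\bm k}(\Theta)$, with
\begin{align}
\cN_{\bm k}(\Theta)={}&(c_v+1)\bm v^2+(\bm\vartheta\cdot\bm v)(\bm v\cdot\nabla F)+2\Theta(\tau-\nu)\,\bm v\cdot\nabla F-\nu^2-2\nu\tau+c_v\tau^2\nonumber\\
&-2(\nu+\tau)\,\bm Y\cdot\nabla F-\bm Y\cdot(\nabla\nabla F)\bm Y,\qquad\quad \bm Y\equiv\Theta(\tau\bm k-\bm v)+(\bm\vartheta\cdot\bm v)\bm k ,\label{N}
\end{align}
where $\nabla$ acts on $\bm\vartheta$.
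The matrix $\nabla\nabla F$ has the positive eigenvalues $F''$ and $F'/\vartheta$, so $\cN_{\bm k}$ is a concave polynomial in $\Theta$ on the whole real line.
Moreover, reversing the sign of $\Theta$ has the same effect on $\cN_{\bm k}$ as reversing both $\bm k$ and $\bm v$.
If $\Theta$ is admissible, it follows that $(m/\Theta)\bm v^2+\cN_{\bm k}(\pm\Theta)>0$ for all unit $\bm k$.
By concavity, the same holds with $\pm\Theta$ in the last term replaced by any $\Theta'\in[-\Theta,\Theta]$.
Since $m/\Theta'\geq m/\Theta$ for $0<\Theta'<\Theta$, every lower temperature is admissible too.

The set of admissible temperatures is open, and it is bounded because Eq.~\eqref{general} gives $\beta<c_v$.
For $m>0$ it is not empty: as $\Theta\to0$, the mass term dominates unless $\bm v=0$, and there $\cN_{\bm k}(0)=c_v\tau^2$.
We conclude that {\it the admissible states are exactly those that satisfy Eq.~\eqref{Fcond} and}
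\be{interval}
0<\Theta<\Theta_c(\vartheta),
\ee
{\it where $\Theta_c$ is finite, independent of $n$, and positive when $m>0$.}
At $\Theta=\Theta_c>0$ some $\cL_{\bm k}$ is degenerate, so a wave travels at the speed of light.
The gas is still stable there, because $\cK=\frac12(\cL_{\bm k}+\cL_{-\bm k})+\cU(\bm k\cdot\bm v,B\bm k)$, and for any nonzero $(\bm v,\tau)$ the last term is positive for some unit $\bm k$.
On heating, therefore, causality fails first.

Let us compute $\Theta_c$.
We abbreviate
\begin{gather*}
C=c_v-\beta,\qquad E=C+\frac m\Theta,\qquad M=E+1,\qquad b=\beta-1,\qquad d=\alpha-\beta,\\
S=E+C-2b,\qquad \Delta=EC-b^2=\frac m\Theta(c_v-\beta)+(c_v-1)(c_v+1-2\beta).
\end{gather*}
Equation~\eqref{cone} becomes
\be{conegas}
\cL_{\bm k}=M\bm p^2+E\nu^2+2b\nu\tau+C\tau^2-2j(\nu+\tau)y_e-d\,y_e^2 .
\ee
The component of $\bm p$ orthogonal to both $\bm k$ and $\bm e$ decouples.
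The other component, $p$, enters $y_e$ through $\bm e\cdot\bm p=\sqrt{1-\mu^2}\,p$.
The determinant of the form in $(\nu,\tau,p)$ is the quartic\footnote{Let $\langle\,,\rangle$ be the inverse of the form made of the first four terms of Eq.~\eqref{conegas}, and let $\pi=\nu+\tau$.
The last two terms multiply its determinant $M\Delta$ by $(1-j\langle\pi,y_e\rangle)^2-\langle y_e,y_e\rangle(d+j^2\langle\pi,\pi\rangle)$.
Here $\Delta\langle\pi,\pi\rangle=S$, $\Delta\langle\pi,y_e\rangle=\mu[m/\Theta+(C-b)\mu w]$, and $\langle y_e,y_e\rangle=\mu^2(Cr^2+2br+E)/\Delta+(1-\mu^2)r^2/M$.
The resulting polynomial identity extends to $M\Delta=0$ by continuity.}
\begin{align}
P(\mu)={}&M\left\{\Delta-d\mu^2(Cr^2+2br+E)-j^2\mu^2(1+r)^2-2j\mu\left[\frac m\Theta+(C-b)\mu w\right]\right\}\nonumber\\
&-(1-\mu^2)\,r^2\,(d\Delta+j^2S).\label{P}
\end{align}
{\it For any $F$ obeying Eq.~\eqref{Fcond}, we have $\Theta<\Theta_c$ if and only if}
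\be{exact}
C>0,\qquad \Delta>0,\qquad P(\mu)>0\quad\text{for }-1\leq\mu\leq1 .
\ee
Necessity is clear from Eq.~\eqref{conegas}, with $\mu=0$ and $\bm p=0$ for the first two conditions.
Conversely, these two give $M>0$ and make the form at $\mu=0$ positive on the plane $p=0$.
Then $P(0)>0$ makes it positive definite, and it remains so as $\mu$ varies because its determinant does not vanish.

The angle can be eliminated when $F''\geq F'/\vartheta$, that is, $d\geq0$.
This case includes the quadratic $F$ used in the examples of Ref.~\cite{Kim}.
For $\mu=1$, the $(\nu,\tau)$ block of Eq.~\eqref{conegas} is
\be{block}
\begin{pmatrix}
m/\Theta+c_v-jw-\alpha(1-w)^2 & \ (\alpha+j)(1-w)-1\\[2pt]
(\alpha+j)(1-w)-1 & c_v-\alpha-2j
\end{pmatrix},
\ee
and the block for $\mu=-1$ follows from $(j,w)\to(-j,-w)$.
Their determinants $D_\pm$ obey $P(\pm1)=MD_\pm$.
We claim that the positivity of these two blocks is sufficient.

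Subtracting from Eq.~\eqref{P} its linear interpolation between $\mu=\pm1$, we get
\begin{gather}
P(\mu)-\frac{1+\mu}2P(1)-\frac{1-\mu}2P(-1)=(1-\mu^2)\left[d\,T_1+j^2T_2+2M\beta w^2(C-b)\right],\label{interp}\\
T_1=M(Cr^2+2br+E+Cw^2)-\Delta r^2,\qquad T_2=M\left[(1+r)^2+w^2\right]-Sr^2 .\nonumber
\end{gather}
Suppose that $C,\Delta\geq0$.
Then $Cr^2+2br+E\geq0$ and $E(Cr^2+2br+E)=\Delta r^2+(br+E)^2$, which with $M>E$ give $T_1\geq0$.
Next, $w^2\geq(1-r)^2$ gives $T_2\geq2M+(2M-S)r^2$, where $2M-S=m/\Theta+2\beta>0$.
Using $j=\beta w$, we obtain
$$
j^2T_2+2M\beta w^2(C-b)\geq2M\beta w^2(C+1)\geq0 .
$$
The right-hand side of Eq.~\eqref{interp} is thus non-negative.

Now let both blocks be positive.
At $\bm v=0$,
$$
\cL_{\bm k}=(C-2j\mu-d\mu^2)\tau^2\geq(c_v-\alpha-2j)\tau^2 ,
$$
so $\cL_{\bm k}$ would be positive on the whole sphere if $m$ were large enough.
Lower $m$ from such a value to the actual one, keeping $\Theta$ and $\vartheta$ fixed.
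The blocks are positive throughout.
If positivity on the sphere failed for the first time at some mass, all $\cL_{\bm k}$ would be semidefinite there, and one would be degenerate.
But semidefiniteness gives $C,\Delta\geq0$ and $M>0$, and Eq.~\eqref{interp} then gives $P(\mu)>0$ for all $\mu$.
This contradiction proves the claim.

Inserting Eq.~\eqref{gascoeff} into Eq.~\eqref{block}, we find
\be{cubic}
\Theta D_\pm=m\left(c_v\mp2F'\Theta-F''\Theta^2\right)+\Theta\left(A_0\pm A_1\Theta-A_2\Theta^2\right),
\ee
where
\begin{align*}
A_0&=c_v^2-c_v\vartheta(F'+\vartheta F'')-(1+\vartheta F')^2,\\
A_1&=2(c_v-1)(\vartheta F''-F')+4\vartheta F'^2,\\
A_2&=2(c_v-1)F''-F'(\vartheta F''-F').
\end{align*}
If $m>0$ or $A_0>0$, the blocks are positive at low temperature and remain so until a determinant vanishes.
Therefore, {\it for $F''\geq F'/\vartheta$, the exact bound $\Theta_c$ is the smallest positive root of the two cubics~\eqref{cubic}.}
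The only exception is $m=0$ with $A_0\leq0$.
No temperature is admissible then, since the concavity argument would give $\cN_{\bm e}(0)>0$, and the $(\nu,\tau)$ block of this form has determinant $A_0$.

\vspace{.2cm}

Let us compare $\Theta_c$ with Kim's bound, for any $F$ obeying Eq.~\eqref{Fcond}.
The condition $\Delta>0$ reads
\be{transverse}
2\Theta^2\frac{F'}{\vartheta}<c_v+1+\frac{(c_v-1)m}{m+2(c_v-1)\Theta}.
\ee
The right-hand side is less than $2c_v$, and it is at most $c_v+1+m/(2\Theta)$.
The latter estimate shows that Eq.~\eqref{Kim} still holds when $\Theta$ is replaced by $\sqrt2\,\Theta$.
Hence
\be{compare}
\Theta_c\leq\min\left\{\frac{\Theta_{\rm max}}{\sqrt2},\ \sqrt{\frac{c_v\vartheta}{F'}}\right\}.
\ee
At $\vartheta=0$ we have $P=M\Delta$, so Eq.~\eqref{transverse} is also sufficient, and $\Theta_c(0)=\Theta_{\rm max}(0)/\sqrt2$ for $m=0$.
Since $\Theta_{\rm max}>(m\vartheta/F')^{1/3}$, the ratio $\Theta_c/\Theta_{\rm max}$ tends to zero as $m\to\infty$.

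The bound is also uniform in the heat.
Assume $F''(0)>0$, and let $[0,\vartheta_*)$ be the largest interval on which Eq.~\eqref{Fcond} holds.
It contains every $\vartheta$ that can be reached from equilibrium through stable states.
There $(1/F')'<-1$, so that $\vartheta_*\leq\vartheta+1/F'(\vartheta)<\infty$ for $0<\vartheta<\vartheta_*$.
Because $F'$ increases, $F'/\vartheta$ has a positive infimum on this interval, and Eq.~\eqref{compare} bounds $\Theta_c$ on all of it.
In particular, the inflection points at which $\Theta_{\rm max}$ diverges cannot be reached.
If $F'/\vartheta$ is non-decreasing, Eq.~\eqref{transverse} at any $\vartheta$ implies the same inequality at $\vartheta=0$, and the highest value of $\Theta_c$ is the equilibrium one.

We also obtain a restriction that contains no free function.
The lower diagonal entry of Eq.~\eqref{block} must be positive, and $\alpha>j^2$.
Thus $j^2+2j<c_v$, and {\it every admissible state satisfies}
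\be{flux}
q<\left(\sqrt{1+c_v}-1\right)n\Theta .
\ee
The constant cannot be lowered.
To see this, take $F=-\log(1-\vartheta^2/\vartheta_0^2)$ with a constant $\vartheta_0$.
This function has $d\geq0$ and $\alpha/j^2=(\vartheta_0^2+\vartheta^2)/(2\vartheta^2)$.
As shown above, any state with $\alpha+2j<c_v$ is admissible for large enough $m$.
Letting $\vartheta$ approach $\vartheta_0$, we find admissible states with $j^2+2j$ arbitrarily close to $c_v$.

As an example, consider $F=\vartheta^2/(2\Theta_1^2)$, with a constant temperature scale $\Theta_1$, and let $\eta=\vartheta/\Theta_1$.
Equation~\eqref{Fcond} requires $\eta<1$, and $A_0=c_v^2-2c_v\eta^2-(1+\eta^2)^2$.
The cubics give
\be{quadratic}
\frac{\Theta_c}{\Theta_1}=\frac{\sqrt{4\eta^6+2(c_v-1)A_0}-2\eta^3}{2(c_v-1)}\quad(m=0,\ A_0>0),\qquad
\frac{\Theta_c}{\Theta_1}\to\sqrt{c_v+\eta^2}-\eta\quad(m\to\infty).
\ee
For $\eta>0$, the wave that reaches the speed of light runs against the heat flux in the first case and along it in the second.
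For a massless gas with $c_v=3$, the exact bound falls from $\sqrt2\,\Theta_1$ at $\eta=0$ to zero at $\eta^2=2\sqrt6-4$, whereas $\Theta_{\rm max}=2\Theta_1$ for all $\eta$.

\vspace{.3cm}

We finally turn to general matter.
Let $f(n,\Theta,\vartheta)$ be arbitrary, fix $n$ and $\vartheta$, and define $h=q/(n\Theta^2\vartheta)=\beta/\Theta^2$.
Equation~\eqref{df} implies $(\partial\rho/\partial\vartheta)_{n,\Theta}=\varsigma-\Theta\,\partial\varsigma/\partial\Theta$, or
\be{Maxwell}
\frac{\partial h}{\partial\Theta}=-\frac1{n\vartheta\Theta^2}\left(\frac{\partial\rho}{\partial\vartheta}\right)_{n,\Theta}.
\ee
This is the analog of the Coleman-Fabrizio-Owen relation for a rigid conductor~\cite{CFO}.
By Eq.~\eqref{general}, every admissible state has $0<h<c_v/\Theta^2$.

Suppose that one temperature $\Theta_0$ is admissible, and that $\vartheta^{-1}(\partial\rho/\partial\vartheta)_{n,\Theta}\leq0$ for $\Theta\geq\Theta_0$.
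Then $h$ is non-decreasing, and every admissible $\Theta\geq\Theta_0$ satisfies
\be{universal}
\Theta^2<\frac{c_v(n,\Theta,\vartheta)}{h(n,\Theta_0,\vartheta)} .
\ee
Consequently, {\it if the energy density at given $n$ and $\Theta$ does not increase with heat, and $c_v=o(\Theta^2)$ as $\Theta\to\infty$, the admissible temperatures at given $n$ and $\vartheta$ are bounded.}
The first hypothesis holds whenever the energy density keeps its equilibrium form $\rho^*(n,\Theta)$, as in Eq.~\eqref{gas}.
In that case $c_v$ is the equilibrium specific heat, and $q/(n\Theta^2)$ depends on $n$ and $\vartheta$ alone.
The bound then applies, for instance, to the Maxwell-J\"uttner and van der Waals equations of state.

The growth condition on $c_v$ cannot be relaxed to $O(\Theta^2)$.
Take the gas~\eqref{gas} with $m>0$, and restrict $\vartheta$ to a compact subset of $[0,\vartheta_*)$.
Equation~\eqref{N} shows that there are constants $\Theta_0,K>0$ such that, for all unit $\bm k$, $\cL_{\bm k}>0$ when $\Theta\leq\Theta_0$ and $\cL_{\bm k}\geq-K\Theta^2(\bm v^2+\tau^2)$ when $\Theta\geq\Theta_0$.
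Now add $-\epsilon\Theta^3/6$ to $f$.
This preserves $\Psi=n\Theta$, the form $\cU$, and the independence of $\rho$ from heat.
It adds $\epsilon\Theta^2$ to $c_v$ and $\epsilon\Theta^2/3$ to $H$, and hence $\epsilon\Theta^2(\bm v^2/3+\tau^2)$ to $\cL_{\bm k}$.
For $\epsilon>3K$, all temperatures are admissible.

Black-body radiation has the same effect.
Adding $-\epsilon\Theta^4/(4n)$ to $f$ leaves $\cU$ unchanged and increases $\cL_{\bm k}$ by
$$
\frac{\epsilon\Theta^3}{n}\left(\bm v^2-2\nu\tau+3\tau^2\right)\geq\frac{\epsilon\Theta^3}{2n}\left(\bm v^2+\tau^2\right),
$$
where we use $|\nu|\leq|\bm v|$.
For $n<\epsilon\Theta_0/(2K)$, this mixture of gas and radiation has no temperature bound.

The hypothesis on the energy density cannot be dropped either.
Let $f^*$ be the equilibrium free energy of the gas~\eqref{gas}, with the constant specific heat $c_v^*>1$, and take
\be{scalefree}
f=f^*(n,\Theta)+\frac{\beta_0\vartheta^2}{2\Theta},\qquad 0<\beta_0<\frac{c_v^*+1}2 .
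\ee
This fluid obeys $\Psi=n\Theta$ exactly, but its energy density exceeds $\rho^*$ by $n\beta_0\vartheta^2/\Theta$.
Its coefficients are
$$
\kappa=\ell=1,\quad \alpha=\beta=\beta_0,\quad j_1=-j_2=j=\beta_0w,\quad c_v=c_v^*-\beta_0w^2,\quad H=\frac m\Theta+c_v^*+1+\beta_0w^2 .
$$
At $m=w=0$, it satisfies $C>0$ and $\Delta>0$ and is admissible.
By continuity it remains so for $w$ below some $w_0>0$, and a mass only increases $\cL_{\bm k}$.
Every state with $\Theta>\vartheta/w_0$ is therefore admissible.

\vspace{.3cm}

We have shown that the gas of Ref.~\cite{Kim} is admissible precisely below the temperature $\Theta_c$ at which one of its waves becomes luminal.
The conclusion of that work that a high limiting temperature suppresses the heat dependence survives, with a different coefficient.
If $\Theta_c(0)$ is identified with a Hagedorn-like temperature $T_H$, Eq.~\eqref{transverse} places $F''(0)\,T_H^2$ between $(c_v+1)/2$ and $c_v$ for every mass, instead of at $c_v+1$.

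The bound is not universal, however, and it depends on how the temperature is tied to the energy out of equilibrium.
The 14-moment theory of a massless gas~\cite{IS} gives the constant value $\beta=4/5$ at $q=0$, which behaves as in Eq.~\eqref{scalefree} rather than Eq.~\eqref{gascoeff}.
For a real gas, $\Theta_c$ is thus the temperature beyond which Eq.~\eqref{gas} can no longer be maintained in the presence of heat.

Our analysis concerns convexity and characteristic speeds, and does not address the well-posedness of the initial value problem.
It also leaves out the binormal equilibrium condition~\cite{KimLee,KimSteady}, which replaces the components of the heat equation orthogonal to $q^a$.
For plane flows along the heat flux, that proposal has the same principal part as Eq.~\eqref{eom}, so its waves also become luminal at the roots of Eq.~\eqref{cubic}.
Its oblique waves require a separate study.

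\end{document}
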